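# Generic vanishing on complex tori by slicing convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the generic vanishing theorem of Bhatt, Schnell and Scholze, for perverse sheaves on any compact complex torus with coefficients in any field. The proof is an induction on hyperplane slices of convex sets, followed by linear algebra. It does not invoke Artin's vanishing theorem, Morse theory, or the Fourier–Mellin duality formalism. Adding a lattice-point count gives the codimension bound $2|i|$ for the cohomology support loci in the same generality, without hard Lefschetz.

## 1. Introduction

Let $A=V/\Lambda$ be a compact complex torus of dimension $g$, let $k$ be a field, and put $R=k[\Lambda]$. A point $\chi$ of $\operatorname{Char}(A)=\operatorname{Spec}R$ defines a rank one local system $L_\chi$ on $A$ over the residue field $\kappa(\chi)$. For a bounded constructible complex $M$ on $A$, set
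$$S^i(M)=\{\chi : H^i(A,M\otimes_kL_\chi)\neq0\}.$$

**Theorem A** ([BSS, Theorem 1.1]). *Let $M$ be a perverse sheaf on $A$ with coefficients in $k$. For all $\chi$ in a nonempty Zariski open subset of $\operatorname{Char}(A)$,*
$$H^i(A,M\otimes_kL_\chi)=0\qquad\text{for all } i\ne0.$$

The whole proof is in §§2–3. Section 4, which is not needed for Theorem A, proves a stronger statement. Codimension there refers to Zariski closures.

**Theorem B.** *Let $A$ and $k$ be arbitrary. If $M\in{}^pD^{\le0}_c(A,k)$, then $\operatorname{codim}S^i(M)\ge 2i$. If $M\in{}^pD^{\ge0}_c(A,k)$, then $\operatorname{codim}S^i(M)\ge -2i$. In particular, $\operatorname{codim}S^i(M)\ge2|i|$ for perverse $M$.*

### Previous results

Theorem A is the constructible analogue of the generic vanishing theorem of Green and Lazarsfeld [GL]. For abelian varieties and $k=\mathbb C$, it was proved by Krämer and Weissauer [KW] using Tannakian categories, and by Schnell [S] using $\mathcal D$-modules. Liu, Maxim and Wang [LMW] treat rank one local systems on smooth subvarieties by Morse theory.

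The simplest proof of the full statement known to me is that of Bhatt, Schnell and Scholze [BSS]. It has three ingredients:

1. Artin vanishing for perverse sheaves on the Stein manifold $V$. This is quoted from [KS, Theorem 10.3.8] and rests on microlocal or stratified Morse theory.
2. Verdier duality over the ring $R$, and its compatibility with the Fourier–Mellin transform.
3. A support estimate from Grothendieck duality.

In this generality, their argument gives $\operatorname{codim}S^i(M)\ge|i|$. For abelian varieties and $\operatorname{char}k=0$, the bound $2|i|$ is proved in [S] (for $k=\mathbb C$) and in [BSS, Theorem 1.3]. The latter proof uses hard Lefschetz for all semisimple perverse sheaves.

Recently Roy Choudhury and Shuddhodan [RS] proved the bound $2|i|$ on complex abelian varieties for finite $k$, together with étale versions in every characteristic. They use affine Artin vanishing and characteristic cycles.

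### What is new

We keep the idea of [BSS] of passing to the universal cover, but use none of the three ingredients above.

The first ingredient, which contains the difficulty, is replaced by a direct proof of a vanishing statement for pairs of convex sets (Proposition 3). The statement is a known case of Artin vanishing, obtained by stratified Morse theory in [Be, Proposition 2.2]. The proof given here appears to be new. It needs no Hessians, Levi forms or local Morse data, and it never examines what happens at a critical point. It works because a holomorphic function has locally finitely many critical values, and finitely many points do not disconnect a half-plane. The other two ingredients are replaced by the observation that a matrix has constant rank on a dense open set.

Induction by pencils goes back to Lefschetz, and Nori [N] proves algebraic Artin vanishing by linear projections. His argument needs Noether normalization, which is unavailable for periodic analytic sets. Our substitute is to carry the surjectivity of restriction between convex sets through the induction.

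Theorem B appears to be new for arbitrary tori and fields. Its proof bounds supports by growth rates, an idea used in a different form in [RS], and uses valuations in the spirit of Bieri and Groves [BG]. We do not treat the separate linearity result [BSS, Theorem 1.4].

### Conventions and standard tools

Constructibility is meant in the complex analytic sense. A constructible sheaf $F$ has finite-dimensional stalks and is locally constant on the strata of a complex analytic Whitney stratification. We write $\dim F$ for the complex dimension of its support, with $\dim0=-\infty$.

By definition, $M\in{}^pD^{\le0}_c$ if $\dim\mathcal H^b(M)\le-b$ for all $b$, and $M\in{}^pD^{\ge0}_c$ if its Verdier dual $\mathbb DM$ lies in ${}^pD^{\le0}_c$. A perverse sheaf satisfies both conditions.

Besides Sard's theorem and Poincaré–Verdier duality over a field, the proof of Theorem A uses the following foundations.

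* **Compact supports** [KS, Chapters II–III]. We use proper base change, the Leray spectral sequence, and the exact sequence for an open set and its complement. The functors $H^j_c$ commute with direct sums and with increasing open unions. On an open subset of $\mathbb R^m$ they vanish for $j>m$, so $H^m_c$ is right exact there.
* **Triangulation** [KS, §§8.1–8.2]. A constructible sheaf on $A$ is constant on the open simplices of some finite triangulation, and simplicial cochains compute its cohomology.
* **Thom's first isotopy lemma** [GM, Part I, §1.5]. Suppose a smooth map is proper on a closed Whitney stratified set and is a submersion on each stratum. Then, locally over the target, that set is homeomorphic to a product, compatibly with the strata.

## 2. Slicing convex sets

**Lemma 1.** *Let $W\subset\mathbb R^m$ be open and connected. Let $G$ be a sheaf on $W$ that is locally a quotient of a constant sheaf and vanishes on some nonempty open set. Then $H^m_c(W,G)=0$.*

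*Proof.* Call an open ball $D\subset W$ *small* if $G|_D$ is a quotient of a constant sheaf. Let $I(D)$ be the image of $H^m_c(D,G)\to H^m_c(W,G)$. The direct sum of the extensions by zero of the sheaves $G|_D$ surjects onto $G$. By right exactness, the $I(D)$ span $H^m_c(W,G)$.

If $D'\subset D$ are small balls, then $H^m_c(D',G)\to H^m_c(D,G)$ is onto: this holds for constant sheaves and passes to quotients. Hence $I(D')=I(D)$, and so overlapping small balls have the same image. Since $W$ is connected, all the $I(D)$ coincide. One of them is zero. ∎

For the rest of this section, $F$ is a constructible sheaf on an open ball $\Omega\subset\mathbb C^n$. Given a linear surjection $q:\mathbb C^n\to\mathbb C^i$ and a compact set $K\subset\Omega$, put
$$K_t=K\cap q^{-1}(t),\qquad G_K^b=\mathrm R^b(q|_K)_*(F|_K).$$
Only $i=1$ is needed for Theorem A. The stalk of $G^b_K$ at $t$ is $H^b(K_t,F)$. For open $W\subset\mathbb C^i$, the Leray spectral sequence reads
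$$H^a_c(W,G_K^b)\ \Longrightarrow\ H_c^{a+b}(K\cap q^{-1}W,F).\tag{1}$$

**Lemma 2.** *If $t$ is a regular value of $q$ on every stratum, there is a closed ball $B$ with $K\subset B\subset\Omega$ such that the sheaves $G^b_B$ are constant near $t$.*

*Proof.* We may assume that $\Omega$ is centred at $0$. By Sard's theorem, choose $B=\{|z|^2\le c\}$ between $K$ and $\Omega$ so that $c$ is a regular value of $|z|^2$ on the manifold $S\cap q^{-1}(t)$ for every stratum $S$.

Then $q$ is a submersion on the strata at all points of $B_t$, and $(q,|z|^2)$ is one at all points of $(\partial B)_t$. These conditions are open by Whitney's condition (a). By compactness they hold over a small ball $\Delta$ around $t$.

Thom's lemma therefore applies to $B\cap q^{-1}\Delta$, stratified by intersecting the strata with the interior and the boundary of $B$. It identifies this set with $B_t\times\Delta$. The sheaf $F$ is constant along each copy of $\Delta$, so it is pulled back from $B_t$. ∎

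**Proposition 3.** *Suppose $\dim F\le d$, and let $K'\subset K\subset\Omega$ be compact convex sets, possibly empty. Then*
$$H^j_c(K\setminus K',F)=0\qquad\text{for } j>d.$$
*In particular, $H^j(K,F)=0$ for $j>d$, and $H^d(K,F)\to H^d(K',F)$ is onto.*

*Proof.* We use induction on $n$, for all $d$ at once. The case $n=0$ is trivial.

*Reduction to a half-space.* The set $K'$ is the intersection of a decreasing sequence of compact convex sets that starts with $K$, each obtained from the previous one by deleting an open real half-space. By the open–closed exact sequence and passage to the union, it suffices to treat one deletion. So we must show that
$$H^j_c(K\cap q^{-1}W,F)=0\qquad(j>d),\tag{2}$$
where $K$ is compact and convex, $q:\mathbb C^n\to\mathbb C$ is a nonzero linear form, and $W$ is an open half-plane.

*Discarding the critical slices.* After shrinking $\Omega$ slightly, the set $\Sigma$ of critical values of $q$ on the strata is finite. Indeed, the critical locus on each stratum has analytic closure, and $q$ is constant on each irreducible component of that closure. Only finitely many of these components meet a smaller ball.

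Every nonempty slice $\Omega\cap q^{-1}(t)$ is a ball of dimension $n-1$. By induction, the finitely many slices $K_t$ with $t\in\Sigma$ have no cohomology above degree $d$. It therefore suffices to prove (2) with $W$ replaced by $W_0=W\setminus\Sigma$.

*The remaining slices.* For $t\in W_0$, the restriction of $F$ to $\Omega\cap q^{-1}(t)$ has dimension at most $d-1$. By induction, $G_K^b$ vanishes on $W_0$ for $b>d-1$. The only term of (1) that can contribute above degree $d$ is thus $H^2_c(W_0,G^{d-1}_K)$.

Given $t\in W_0$, take $B$ as in Lemma 2. The restriction map
$$G_B^{d-1}\longrightarrow G_K^{d-1}$$
is onto over $W_0$, because its stalks $H^{d-1}(B_s,F)\to H^{d-1}(K_s,F)$ are onto by induction. Hence $G^{d-1}_K$ is locally a quotient of a constant sheaf on $W_0$. It vanishes outside the compact set $q(K)$, while $W_0$ is connected and unbounded. Lemma 1 gives $H^2_c(W_0,G_K^{d-1})=0$. ∎

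## 3. Proof of Theorem A

First let $F$ be a constructible sheaf on $A$ with $\dim F\le d$, and let $\widetilde F$ be its pullback to $V$. Triangulate $A$ so that $F$ is constant on each open simplex, orient the simplices, and lift the triangulation to $V$.

Write $F_\sigma$ for the value of $\widetilde F$ on an open simplex $\sigma$ of $V$. Transposing the simplicial coboundary gives a complex of finite chains
$$C_j=\bigoplus_{\dim\sigma=j}F_\sigma^{\,*}.$$
The group $\Lambda$ permutes the simplices freely with finitely many orbits, so $C$ is a bounded complex of finite free $R$-modules. The complex $\operatorname{Hom}_R(C,\kappa(\chi))$ is the simplicial cochain complex of $F\otimes_kL_\chi$ on $A$. (The opposite convention for monodromy merely replaces $\chi$ by $\chi^{-1}$.)

Let $j>d$. A $j$-cycle of $C$ is supported on a finite subcomplex $P$. Choose a closed ball $B$ and a finite subcomplex $P'$ with $P\subset B\subset P'$. The restriction $H^j(P',\widetilde F)\to H^j(P,\widetilde F)$ factors through $H^j(B,\widetilde F)$, which is zero by Proposition 3. Dually, our cycle is a boundary in $P'$.

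So $C$ is exact in degrees $>d$, and so is $C\otimes_R\operatorname{Frac}R$. On a nonempty Zariski open set of characters $\chi$, each of the finitely many differentials of $C$ has its generic rank. For these $\chi$, the complex $C\otimes_R\kappa(\chi)$ and its dual are exact in degrees $>d$. That is,
$$H^j(A,F\otimes_kL_\chi)=0\qquad\text{for all } j>d.\tag{3}$$

For any bounded constructible complex $M$, the hypercohomology spectral sequence and Poincaré–Verdier duality give, respectively,
$$S^i(M)\subset\bigcup_bS^{i-b}\big(\mathcal H^b(M)\big),\qquad S^{-i}(M)=S^i(\mathbb DM)^{-1}.\tag{4}$$
Now let $M$ be perverse. Apply (3), with $d=-b$, to the finitely many nonzero sheaves $\mathcal H^b(M)$ and $\mathcal H^b(\mathbb DM)$. By (4), all the $S^i(M)$ with $i\neq0$ lie in one proper closed subset of the irreducible scheme $\operatorname{Char}(A)$. This proves Theorem A. ∎

## 4. The codimension bound

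We first repeat the slicing argument over $\mathbb C^i$. Here we use the standard dimension theory and triangulability of bounded subanalytic sets [DM].

**Proposition 4.** *Let $F$ be constructible on $V$ with $\dim F\le d$, and let $q:V\to\mathbb C^i$ be a linear surjection with $i\ge1$. If $K\subset V$ is compact and convex, and $W\subset\mathbb C^i$ is open, connected and unbounded, then*
$$H^{d+i}_c(K\cap q^{-1}W,F)=0.$$

*Proof.* Choose an open ball $\Omega\supset K$. Let $T_b$ be the set of $t$ for which $\operatorname{Supp}F\cap\Omega\cap q^{-1}(t)$ has complex dimension at least $b$. By the fibre dimension formula, $\overline{T_b}$ is a compact subanalytic set of real dimension at most $2(d-b)$. By Proposition 3, it contains the support of $G^b_K$.

Thus $H^a_c(W,G_K^b)\ne0$ forces both $a\le 2(d-b)$ and $a\le2i$. Adding these inequalities shows that the only possible term of total degree $d+i$ in (1) is $H^{2i}_c(W,G_K^{d-i})$.

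Let $\Sigma$ be the image under $q$ of the points of $\overline\Omega$ at which $q$ is not a submersion on the stratum. It is subanalytic, and it is compact by Whitney's condition (a). Its real dimension is at most $2i-2$, because the critical locus is a countable union of complex manifolds on which $q$ has constant complex rank $<i$. Consequently $W_0=W\setminus\Sigma$ is connected and unbounded, and the map
$$H^{2i}_c(W_0,G_K^{d-i})\to H^{2i}_c(W,G_K^{d-i})$$
is onto.

Over $W_0$, the restrictions of $F$ to the slices of $\Omega$ have dimension at most $d-i$. As before, Lemma 2 and the surjectivity in Proposition 3 show that $G_K^{d-i}$ is locally a quotient of a constant sheaf on $W_0$. Lemma 1 finishes the proof. ∎

Return to the notation of §3. Taking the coefficient of the identity element identifies $C^\vee=\operatorname{Hom}_R(C,R)$ with the finitely supported simplicial cochains of $\widetilde F$. Hence $H^j(C^\vee)=H^j_c(V,\widetilde F)$. This is a finitely generated $R$-module on which $\Lambda$ acts by translations.

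**Proposition 5.** *For $i\ge1$, the support of $N=H^{d+i}_c(V,\widetilde F)$ has codimension at least $2i$ in $\operatorname{Spec}R$.*

*Proof.* If $i>g$, then $d+i>2\dim F$ and $N=0$. Let $i\le g$, put $m=2g-2i+1$, and suppose that $\dim\operatorname{Supp}N\ge m$. Then some $\alpha\in N$ has a prime annihilator $\mathfrak p$ with $\dim R/\mathfrak p\ge m$. We shall find too many independent translates of $\alpha$ in a cylinder.

*Independent translates.* The field $\kappa=\operatorname{Frac}(R/\mathfrak p)$ is generated over $k$ by the image of $\Lambda$. So some $m$ elements of $\Lambda$ have algebraically independent images in $\kappa$. Give them $\mathbb Q$-linearly independent real weights, and extend the resulting monomial valuation, trivial on $k$, to a valuation $v$ of $\kappa$.

The subgroup $\Lambda_0=\{\lambda\in\Lambda:v(\lambda)=0\}$ spans a real subspace $V_0\subset V$ of dimension at most $2g-m=2i-1$. Nonzero elements of $\kappa$ with distinct valuations are linearly independent over $k$. Since $R\alpha\cong R/\mathfrak p$, the translates of $\alpha$ by elements that are distinct modulo $\Lambda_0$ are linearly independent.

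*The cylinder.* A general complex linear map $q:V\to\mathbb C^i$ is surjective, and is injective on $V_0$. Indeed, vanishing on a given real line imposes $2i$ real conditions, while the lines in $V_0$ depend on at most $2i-2$ parameters. As $\ker q$ has real dimension $m-1$, we can choose a real subspace $E\supset\ker q$ of dimension $m$ with $E\cap V_0=0$. Write $V=E\times E^\perp$.

For open $U\subset V$, let $N(U)$ be the image of $H^{d+i}_c(U,\widetilde F)\to N$. Fix $c$ so large that $\alpha\in N(\{|z|<c\})$ and every point of $V$ is within distance $c$ of $\Lambda$. Let $D\subset E^\perp$ be the open ball of radius $2c$, and let $B_\rho\subset E$ be the closed ball of radius $\rho$, both centred at $0$. We estimate $\dim_kN(B_\rho^\circ\times D)$ as $\rho\to\infty$.

*Upper bound.* We have $E\times D=q^{-1}W$ for an unbounded open convex set $W$. Proposition 4, with $K=B_\rho\times\overline D$, gives $H^{d+i}_c(B_\rho\times D,\widetilde F)=0$. So the connecting map
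$$H_c^{d+i-1}(\partial B_\rho\times D,\widetilde F)\longrightarrow H^{d+i}_c(B^\circ_\rho\times D,\widetilde F)$$
is onto. By naturality, it factors through $H^{d+i}_c(U_\rho,\widetilde F)$, where $U_\rho=(B^\circ_\rho\setminus B_{\rho-1})\times D$.

The triangulation is periodic, so $U_\rho$ meets $O(\rho^{m-1})$ open simplices. Their union is an open set containing $U_\rho$, whose compactly supported cohomology has dimension $O(\rho^{m-1})$. Therefore
$$\dim_kN(B^\circ_\rho\times D)=\dim_kN(U_\rho)=O(\rho^{m-1}).\tag{5}$$

*Lower bound.* Since $E$ injects into $V/V_0$, there is a full lattice $\Gamma\subset E$ whose points have mutual distances greater than $2c$ in $V/V_0$. For each $e\in\Gamma\cap B_{\rho-2c}$, choose $\lambda_e\in\Lambda$ within distance $c$ of $e$.

The $\lambda_e$ are distinct modulo $\Lambda_0$, so the corresponding translates of $\alpha$ are linearly independent. They all lie in $N(B^\circ_\rho\times D)$, and their number grows like a positive multiple of $\rho^m$. This contradicts (5). ∎

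*Proof of Theorem B.* The complex $C^\vee\otimes_R\kappa(\chi)$ computes $H^*(A,F\otimes_kL_\chi)$. Since $C^\vee$ is a bounded complex of free modules,
$$S^{d+i}(F)\subset\bigcup_{j\ge d+i}\operatorname{Supp}H^j(C^\vee).$$
Proposition 5 gives $\operatorname{codim}S^{d+i}(F)\ge2i$ for $i\ge1$, and this bound is trivial for $i\le0$. Apply it to $F=\mathcal H^b(M)$ with $d=-b$. The first formula in (4) proves the assertion for ${}^pD_c^{\le0}$. The second then proves it for ${}^pD_c^{\ge0}$. ∎
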